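\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pconv}{\xrightarrow{\P}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}.}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\off}{off}

\title{The largest eigenvalue of sample correlation matrices\\ with arbitrary marginals and arbitrary dimension}
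\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order asymptotics of the largest eigenvalue of the Pearson correlation matrix of $p$ independent features observed $n$ times. There is no assumption on moments or tails and no relation between $p$ and $n$. The features may have different laws, which may depend on $n$. In general the eigenvalue is located by an effective Gram matrix, which couples collisions of large entries with the column norms of the remaining rows. Whenever the eigenvalue diverges, it has a deterministic equivalent, given by the Chernoff bound for a single column. For i.i.d.\ entries this extends the staircase of Li, Lin, Liu, Xie and Zhao to infinite variance and to nonproportional dimensions, and gives the rate of divergence beyond it. For $p\gg n\log^2n$ we obtain a necessary and sufficient condition for convergence to the spectral edge. The transition occurs at the tail $t^{-2}(\log t)^{-1/2}$, where the variance is infinite.
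\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=(x_{i\mu})$ be a real $p\times n$ data matrix, whose row $x_i$ records $n$ observations of the $i$-th feature. Here $n\to\infty$, and $p=p_n\ge1$ is an arbitrary sequence. With $\bar x_i$ the average of the entries of $x_i$, the \emph{Pearson sample correlation matrix} is
\begin{equation}
R=YY^\top,\qquad Y^\top=(y_1,\dots,y_p),\qquad y_i=\frac{x_i-\bar x_i\one}{\|x_i-\bar x_i\one\|}.
\end{equation}
Our only assumption is that
\begin{equation}\label{ass}
x_1,\dots,x_p\text{ are independent, and each is exchangeable and almost surely nonconstant.}
\end{equation}
This holds for i.i.d.\ observations of independent nondegenerate features with any laws, once we condition on no row being constant. The conditioning affects only laws with atoms. Assumption \eqref{ass} also covers rank correlations and the permuted data used in parallel analysis \cite{Dob}. We set
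\begin{equation}
N=n-1,\qquad \phi=p/N,\qquad \vt_\phi(u)=(1+u)(1+\phi/u).
\end{equation}
The map $\vt_\phi$ is increasing and $1$-Lipschitz on $[\sqrt\phi,\infty)$, and $\vt_\phi(\sqrt\phi)=(1+\sqrt\phi)^2$ is the upper Mar\v cenko--Pastur (MP) edge.

Earlier work on the largest eigenvalue $\lambda_1(R)$ mostly concerns i.i.d.\ copies of a fixed variable $\xi$, with $p/n$ converging in $(0,\infty)$. Jiang \cite{Jiang} proved convergence to the MP edge when $\E\xi^4<\infty$. Heiny and Mikosch \cite{HM} gave a sufficient condition in terms of mixed moments of a normalized row. Heiny and Yao \cite{HY} found the limiting spectral distribution for tail index below two. For randomly permuted data, Tracy--Widom limits were obtained in \cite{HWZZ}. For $p\asymp n^b$ with $b\ge1$, Jiang, Zhu and Li \cite{JZL} proved that $\lambda_1(R)=(1+\sqrt\phi)^2+o(\sqrt\phi)$ almost surely if $\E|\xi|^{2b+2}<\infty$.

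The closest work is that of Li, Lin, Liu, Xie and Zhao \cite{LLLXZ}, who treat finite variance and proportional dimensions. They showed that outliers are created by large entries of several rows that collide in one column. If the tail index lies strictly between $2+2/(k+1)$ and $2+2/k$, then $\lambda_1(R)$ is asymptotic to $\vt_\phi(\sqrt\phi\vee(k-1))$. They also found the limit laws on the boundaries of this staircase, and proved divergence, without a rate, for tails heavier than all its steps. The smallest eigenvalue is studied there and in \cite{LPZZ}.

We remove the assumptions of finite variance, tail regularity, identical distribution and proportional dimension from the first-order theory of $\lambda_1(R)$. A second source of outliers then appears: many individually negligible entries can give one column an unusually large norm. This is the analogue of the high-degree outliers of sparse Wigner matrices found by Alt, Ducatez and Knowles \cite{ADK} and by Tikhomirov and Youssef \cite{TY}. The general formula accounts for both mechanisms and for their interaction.

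\subsection{Largest eigenvalue}

The scale of the problem is set by the Chernoff bound for the squared norm of one column of $Y$. Define the deterministic quantities
\begin{equation}\label{chi}
\Psi(\beta)=\sum_{i=1}^p\log\E e^{\beta(y_{i1}^2-1/n)},\qquad
\chi=\inf_{\beta>0}\frac{\log n+\Psi(\beta)}{\beta},\qquad
\vr=1+\sqrt\phi+\chi .
\end{equation}
Let $\tau=(\log\log n)^2/\log n$. The \emph{atypical} rows form the set $\cB=\{i:\|y_i\|_\infty^2>\tau\vr\}$, and the other rows are \emph{typical}. The typical rows enter only through
\begin{equation}
d_\mu=\sum_{i\notin\cB}(y_{i\mu}^2-1/n),\qquad U_0=\sqrt\phi\vee\max_\mu d_\mu .
\end{equation}
For $i\in\cB$, let $s_i$ be obtained from $y_i$ by replacing the entries of modulus at most $\tau^3$ by zero. Let $S$ be the matrix with rows $s_i$. For $u>U_0$, the \emph{effective Gram matrix} is
\begin{equation}\label{L}
L(u)=SD(u)S^\top+\diag(1-\|s_i\|^2)_{i\in\cB},\qquad D(u)=\diag\Big(\frac u{u-d_\mu}\Big)_{\mu\le n}.
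\end{equation}
Finally, put
\begin{equation}
U=\inf\{u>U_0:\lambda_1(L(u))<1+u\},
\end{equation}
where $\lambda_1(L(u))=0$, and hence $U=U_0$, if $\cB$ is empty.

\begin{theorem}[General formula]\label{thm:main}
Under \eqref{ass}, we have $U=O_\P(\vr)$ and
\begin{equation}\label{main}
\lambda_1(R)=\vt_\phi(U)+o_\P(\vr).
\end{equation}
With probability tending to one, the nonzero entries of $S$ form a bipartite forest, and $L(u)$ is block diagonal with blocks of size at most $4/\tau$.
\end{theorem}

Under the tail bound used in \cite[Section 2]{LLLXZ}, the scale $\vr$ is bounded and $\max_\mu|d_\mu|\pconv0$; see Section \ref{sec:stair}. Then $L(u)$ is asymptotically independent of $u$, and \eqref{main} takes the form of the spectral reduction proved there. When $\vr$ diverges, the formula becomes deterministic.

\begin{theorem}[Divergent regime]\label{thm:div}
Assume \eqref{ass} and $\vr\to\infty$, which is automatic if $p/n\to\infty$. Then
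\begin{equation}\label{div}
\lambda_1(R)=1+\phi+u_n+\frac\phi{u_n}+o_\P(u_n),\qquad u_n=\sqrt\phi\vee\chi .
\end{equation}
\end{theorem}

Passing to subsequences, we see that $\lambda_1(R)/\vt_\phi(U)\pconv1$ in all cases, and that $\lambda_1(R)$ is tight if and only if $\vr$ is bounded. For $p/n\to\infty$, the edge asymptotics $\lambda_1(R)=(1+\sqrt\phi)^2+o_\P(\sqrt\phi)$ holds if and only if $\limsup\chi/\sqrt\phi\le1$. In slightly higher dimension this criterion involves only
\[
\kappa=\frac1p\sum_{i,\mu}\E y_{i\mu}^4\in[1/n,1].
\]

\begin{corollary}[Ultrahigh-dimensional regime]\label{cor:ultra}
Assume \eqref{ass} and $p/(n\log^2n)\to\infty$. Then
\[
\frac{\lambda_1(R)-\phi}{\sqrt\phi}=(1+o_\P(1))\Big(a_n+\frac1{a_n}\Big),\qquad a_n=1\vee\sqrt{2\kappa\log n}.
\]
In particular, the left side tends to $2$ in probability if and only if $\limsup\kappa\log n\le1/2$.
\end{corollary}

\begin{remark}
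Let each $y_i$ be a random permutation of $(e_1-e_2)/\sqrt2$, so that $2Y^\top Y$ is the Laplacian of a random multigraph. For $p=\lfloor n^{2/3}\rfloor$, the largest component is a path with two edges, or a path with three edges, each with probability bounded away from zero. The largest column norm is the same in both cases, but $\lambda_1(R)$ equals $3/2$ or $1+1/\sqrt2$, respectively. Thus, in contrast with \cite{LLLXZ}, trees other than stars are needed in Theorem \ref{thm:main}. For $p=o(\sqrt n)$ we have $R=I$ with probability tending to one, so the error in \eqref{main} cannot in general be replaced by $o_\P(U)$. For $p=o(n)$ our results are therefore of first order only, and do not resolve the width of the bulk.
\end{remark}

\subsection{Phase transitions for i.i.d.\ entries}

Now let the entries of $X$ be independent copies of a fixed variable $\xi$, and write $\bar F(t)=\P\{|\xi|>t\}$. Neither symmetry nor a finite mean is required.

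\begin{theorem}[Staircase regime]\label{thm:stair}
Suppose that $\log\bar F(t)/\log t\to-\alpha\in(-\infty,0)$, $\log p/\log n\to b$ and $p/n\to\phi_0\in[0,\infty)$. Assume that $\sigma=(\alpha\vee2)/2-b$ is positive and that $1/\sigma$ is not an integer. With $k=\lfloor1/\sigma\rfloor$,
\[
\lambda_1(R)\pconv\begin{cases}k\big(1+\phi_0/(k-1)\big),&k>1+\sqrt{\phi_0},\\ (1+\sqrt{\phi_0})^2,&k\le1+\sqrt{\phi_0}.\end{cases}
\]
\end{theorem}

To describe what lies beyond the staircase, write $\psi(s)=e^s-1-s$. For $0<\alpha\le2$ define
\[
g_\alpha(r)=\inf_{\beta>0}\frac{1+r\,\E[Z^{-2}\psi(\beta Z)]}\beta,\qquad Z\sim\operatorname{Beta}(2-\alpha/2,\alpha/2).
\]
The expectation is asymptotic to $\beta^2/2$ at zero and equals $e^{\beta+o(\beta)}$ at infinity. Hence $g_\alpha(r)\sim1/\log(1/r)$ as $r\to0$ and $g_\alpha(r)\sim\sqrt{2r}$ as $r\to\infty$.

\begin{theorem}[Tail index at most two]\label{thm:rv}
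Let $\bar F$ be regularly varying with index $-\alpha$, where $0<\alpha\le2$, and let $p\ge n^{1-o(1)}$. Then the expansion in \eqref{div} holds with
\[
u_n=\sqrt\phi\vee\big(g_\alpha(\phi\kappa/\log n)\log n\big).
\]
Moreover, $\kappa\to1-\alpha/2$.
\end{theorem}

\begin{corollary}[Logarithmic transition]\label{cor:log}
Let $\bar F(t)\sim c\,t^{-2}(\log t)^{-\gamma}$, where $c>0$ and $\gamma\in\mathbb R$.
\begin{enumerate}
\item[(i)] If $p\asymp n$, then $\lambda_1(R)\log\log n/\log n\pconv1/(1+\max\{\gamma,1\})$.
\item[(ii)] If $p/(n\log^2n)\to\infty$, then
\[
\frac{\lambda_1(R)-\phi}{\sqrt\phi}\pconv\begin{cases}2,&\gamma\ge1/2,\\ (3-2\gamma)/\sqrt{2-2\gamma},&\gamma<1/2.\end{cases}
\]
\end{enumerate}
\end{corollary}

The variance is finite only for $\gamma>1$. For $\gamma=2$, the example of divergence given in \cite{LLLXZ}, part (i) yields the rate $\log n/(3\log\log n)$. For Student's law with two degrees of freedom, the limit in (ii) is $3/\sqrt2$.

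\subsection{Proof strategy and organization}

The division into typical and atypical rows, and the reduction to an effective Gram matrix by a Schur complement, come from \cite{LLLXZ}. There the typical block is handled by a local law for independent, polynomially small entries. Our typical block has dependent entries that need not be small, and it can have outliers of its own. We therefore analyze it directly, in Section \ref{sec:red}.

We add the typical rows one at a time. A martingale argument, which is a discrete form of the method of characteristics (see \cite{SW}), gives an entrywise law far to the right of the spectrum. Divided differences then show that any eigenspace above the predicted edge is delocalized. Finally, an exponential potential shows that this eigenspace is trivial. The last step combines the moving barrier of \cite{BSS,SV,CT} with the Golden--Thompson iteration of \cite{AW}. The bulk is treated through its resolvent, and the exponential inequality is applied only above it, which preserves the sharp constant.

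Section \ref{sec:div} treats the divergent regime and Section \ref{sec:iid} treats i.i.d.\ entries. Appendix \ref{app} proves the estimates for permuted vectors.

\subsection{Notation and conventions}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\|\cdot\|_{\max}$ for the largest modulus of an entry. Symmetric matrices are compared in the semidefinite order. An event holds \emph{w.h.p.} if its probability tends to one. Constants $c,C>0$ may depend on fixed parameters, and $n$ is always large. We often use $p\le n\vr^2$ and the elementary bound
\begin{equation}\label{gap}
\vt_t(v+\eta\vr)-\vt_t(v)\ge\eta^2\vr/2\qquad(0\le t\le\phi,\ v\ge\sqrt\phi,\ 0<\eta\le1).
\end{equation}
The coordinates of independent, uniformly permuted vectors are negatively associated \cite{JP}. Thus $\E\prod f_j\le\prod\E f_j$ for nonnegative functions of disjoint sets of coordinates that are all increasing or all decreasing.

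\section{Reduction to the effective Gram matrix}\label{sec:red}

\subsection{Permutation representation}

Put $\beta_0=\log n/(2\vr)$ and $m_i=n^{-1}\sum_\mu y_{i\mu}^4e^{\beta_0y_{i\mu}^2}$.

\begin{lemma}\label{lem:mgf}
We have $\sum_i\E m_i\le C\vr^2/\log n$.
\end{lemma}

\begin{proof}
Some $\beta$ satisfies $\log n+\Psi(\beta)\le\beta\vr$. Since $\Psi\ge0$, we have $\beta\ge2\beta_0$. Since $\Psi(\beta)/\beta$ is nondecreasing, $\Psi(2\beta_0)\le\log n$. With $X_i=y_{i1}^2-1/n$,
\[
\E\psi(2\beta_0X_i)=\E e^{2\beta_0X_i}-1\le e^{2\beta_0}/n\le1 .
\]
Hence $\sum_i\E\psi(2\beta_0X_i)\le2\log n$. Now use $s^2e^{s/2}\le C\psi(s)$ for $s\ge-1$, and $y_{i1}^4\le2X_i^2+2n^{-2}$.
\end{proof}

For the rest of this section we condition on the order statistics of all rows. The $y_i$ become independent uniform permutations of deterministic unit vectors orthogonal to $\one$, and $\cB$ and the $m_i$ become deterministic. In particular, $N\,\E y_iy_i^\top$ is the projection onto $\one^\perp$. By Markov's inequality, at a cost $C/C_0$ in probability we may assume that
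\begin{equation}\label{H}
\sum_im_i\le C_0\vr^2/\log n .
\end{equation}
It suffices to prove Theorem \ref{thm:main} for each fixed $C_0$, along every sequence of order statistics satisfying \eqref{H}.

Let $\tau_i=\|y_i\|_\infty^2/\vr$. Since $m_i\ge n^{-1}\tau_i^2\vr^2n^{\tau_i/2}$, we obtain
\begin{equation}\label{few}
|\cB|\le\sum_{i\in\cB}n^{\tau_i/4}\le n\delta_n,\qquad\delta_n=C_0n^{-\tau/4}\log n .
\end{equation}
Note that $\delta_n$ decays faster than any power of $\log n$.

Label the typical rows $1,\dots,q$, and let $\E_k$ denote expectation given the first $k$ of them. Put
\[
\eps=(\log n)^{-1/20},\qquad d_\mu(k)=\sum_{i\le k}(y_{i\mu}^2-1/n),\qquad J_k=\{\mu:|d_\mu(k)|>\eps\vr\}.
\]
For $|\beta|\le\beta_0$ we have $\log\E e^{\beta(y_{i\mu}^2-1/n)}\le C\beta^2m_i$. By \eqref{H} and Doob's inequality, $\max_k|d_\mu(k)|$ exceeds $\eps\vr$ with probability at most $2n^{-c\eps^2}$. It exceeds $C_1\vr$ with probability at most $n^{-2}$, for a suitable constant $C_1\ge1$. Thus w.h.p., for all $k\le q$,
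\begin{equation}\label{cols}
\max_\mu|d_\mu(k)|\le C_1\vr,\qquad|J_k|\le n^{1-\eps^3}.
\end{equation}

The next four lemmas are proved in Appendix \ref{app}. In the first three, $y=y_i$ is one row and $a$ is a deterministic vector with $\|a\|\le1$. For a deterministic matrix $A$ we write $\off(A)=\sum_{\mu\ne\nu}A_{\mu\nu}y_\mu y_\nu$.

\begin{lemma}[Off-diagonal and linear forms]\label{lem:off}\leavevmode
\begin{enumerate}
\item[(i)] $\E\off(A)^2\le Cn^{-2}\|A\|_{\rm F}^2$.
\item[(ii)] If $A$ is symmetric and $\|A\|\le1$, then $\E\off(A)^4\le C\|y\|_\infty/n$ and $\E[\ip ay^2|\off(A)|]\le Cn^{-3/2}$.
\item[(iii)] If $|J|\le n^{1/5}$, then with probability at least $1-n^{-6}$ fewer than $15$ indices $\mu\in J$ have $|y_\mu|>n^{-1/5}$.
\item[(iv)] With probability at least $1-n^{-5}$, we have $|\ip ay|\le C\|a\|_\infty\|y\|_\infty+n^{-1/20}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Diagonal forms]\label{lem:diag}
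Let $c_1,\dots,c_n\in[0,\zeta]$ have average $\bar c$. Let $V=\sum c_\mu y_\mu^2$ and $\lambda\ge0$.
\begin{enumerate}
\item[(i)] $\E e^{\lambda V}\le\exp(\lambda\bar c\,e^{\lambda\zeta\|y\|_\infty^2})$. This holds for any uniformly permuted vector of norm at most one.
\item[(ii)] If $\lambda\bar c\le1$ and $\lambda\zeta\|y\|_\infty^2\le1$, then $\E[\ip ay^2Ve^{\lambda V}]\le C(\zeta m_i+\zeta^{3/4}\bar c^{1/4}/n)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $y$ be typical, and let $H$ be deterministic and symmetric with $\|H\|\le M$, where $M$ is fixed. Let $\zeta\ge\eps$, and suppose that $|H_{\mu\mu}-1|\le\zeta$ for all but $n^{1-\eps^3}$ indices. Then
\[
\P\{|y^\top Hy-1|>3\zeta\vr\}\le\frac{\eps^2}{n\vr^2},\qquad
\E[\ip ay^2|y^\top Hy-1|]\le\frac{2\zeta}n+C_Mm_i .
\]
\end{lemma}

\begin{lemma}[Martingales]\label{lem:mart}
Let $(\xi_k)_{k\le q}$ be adapted, with $\vr|\xi_k|\le\sum_\mu c_{k\mu}y_{k\mu}^2+\omega_k$. Suppose that the vectors $c_k\ge0$ are predictable and that
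\[
\|c_k\|\le\eps,\qquad\sum_\mu c_{k\mu}\le1,\qquad0\le\omega_k\le\eps\vr,\qquad\E_{k-1}\omega_k^2\le n^{-2}.
\]
Then $\max_k|\sum_{j\le k}(\xi_j-\E_{j-1}\xi_j)|\le C\eps$ with probability at least $1-n^{-3}$, where $C$ depends only on $C_0$.
\end{lemma}

\subsection{Entrywise law far from the spectrum}

Let $t_k=k/N$ and $Q_k=\sum_{i\le k}y_iy_i^\top$. We regard $Q_k$ as an operator on $\one^\perp$, and extend functions of $Q_k$ by zero to $\mathbb R^n$. Define
\[
G_k(u)=(1+u)(\vt_{t_k}(u)-Q_k)^{-1},\qquad D_k(u)=\diag\Big(\frac u{u-d_\mu(k)}\Big).
\]
Let $T$ be the first $k$ at which \eqref{cols} or the bound $\lambda_1(Q_k)\le t_k+(C_1+7)\vr$ fails. Set $T=q$ if there is no such $k$.

\begin{proposition}\label{prop:far}
There is a constant $K\ge C_1+10$ such that, for each deterministic $u\ge K\vr$,
\[
\P\Big\{\max_{k\le T}\|G_k(u)-D_k(u)\|_{\max}>\eps\Big\}\le C\eps^2 .
\]
\end{proposition}

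\begin{proof}
In this proof the constants $C$ do not depend on $K$. Put $\Delta_k=G_k(u)-D_k(u)$, so that $\|\Delta_0\|_{\max}=1/n$. Let $T'$ be the minimum of $T$ and the first $k$ with $\|\Delta_k\|_{\max}>\eps$. For $1\le k\le T'$ write
\[
y=y_k,\qquad D=D_{k-1}(u),\qquad H=(1+u)(\vt_{t_k}(u)-Q_{k-1})^{-1}.
\]
For large $K$, the matrices $G_{k-1},G_k,H,D,D_k$ have norm at most $2$. The resolvent identity and the Sherman--Morrison formula give
\[
H=G_{k-1}-\frac{HG_{k-1}}{Nu},\qquad G_k=H+\frac{Hyy^\top H}{1+u-y^\top Hy}.
\]
Also $(D_k-D)_{\mu\mu}=(D_kD)_{\mu\mu}(y_\mu^2-1/n)/u$. Therefore, for fixed $\mu,\nu$,
\begin{equation}\label{incr}
\big|(\Delta_k-\Delta_{k-1})_{\mu\nu}-u^{-1}(X_k-\E_{k-1}X_k)\big|\le Cu^{-2}(Z_k+n^{-2}),
\end{equation}
where
\[
X_k=(Hy)_\mu(Hy)_\nu-\delta_{\mu\nu}D_{\mu\mu}^2y_\mu^2,\qquad
Z_k=|y^\top Hy-1|\,|(Hy)_\mu(Hy)_\nu|+y_\mu^4 .
\]

We have $\|H-D\|_{\max}\le2\eps$, and $|D_{\rho\rho}-1|\le\eps$ for $\rho\notin J_{k-1}$. So Lemma \ref{lem:quad} applies with $\zeta=3\eps$. The event
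\[
\Omega_k=\{|y^\top Hy-1|\le9\eps\vr,\ \|Hy\|_\infty^2\le\eps\vr\}
\]
fails with conditional probability at most $2\eps^2/(n\vr^2)$. Indeed, its second condition is automatic if $\eps\vr\ge4$, and otherwise follows from Lemma \ref{lem:off}(iv) and $\|y\|_\infty^2\le\tau\vr$.

Put $\omega_k=|\off(He_\mu e_\nu^\top H)|$. Then $\E_{k-1}\omega_k^2\le Cn^{-2}$, and on $\Omega_k$ we have $\omega_k\le\|Hy\|_\infty^2+4\|y\|_\infty^2\le2\eps\vr$. On the same event,
\[
|X_k|\le\sum_\rho|H_{\mu\rho}H_{\nu\rho}-D_{\mu\rho}D_{\nu\rho}|\,y_\rho^2+\omega_k,\qquad
\frac{Z_k}\vr\le9\eps\sum_\rho|H_{\mu\rho}H_{\nu\rho}|\,y_\rho^2+\tau y_\mu^2+\omega_k .
\]
In both bounds the coefficients of the $y_\rho^2$ have Euclidean norm at most $C\eps$ and sum at most $C$. Hence Lemma \ref{lem:mart} applies to $X_k1_{\Omega_k}/(C\vr)$ and to $Z_k1_{\Omega_k}/(C\vr^2)$, both set to zero for $k>T'$. Moreover, $|X_k|\le8$, Lemma \ref{lem:quad} and \eqref{H} give
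\[
\sum_{k\le T'}\E_{k-1}[|X_k|1_{\Omega_k^c}]\le C\eps^2,\qquad\sum_{k\le T'}\E_{k-1}Z_k\le C\eps\vr^2 .
\]
Sum \eqref{incr} over $k$ and take a union bound over $\mu,\nu$. With probability at least $1-C\eps^2$, we get $\|\Delta_{T'}\|_{\max}\le1/n+C\eps/K$. For large $K$ this is less than $\eps$, which proves the claim.
\end{proof}

\subsection{The edge of the typical block}

Fix $\eta\in(0,1)$ and a deterministic $u\in[\sqrt\phi,C_1\vr]$, and put $u_j=u+j\eta\vr$. Let $\Pi_k(v)$ be the spectral projection of $Q_k$ onto $(\vt_{t_k}(v),\infty)$.

\begin{lemma}[Delocalization]\label{lem:deloc}
There is $c\in(0,1)$ such that w.h.p.\ the following hold uniformly over all $k\le T$ with $\max_\mu d_\mu(k)\le u$.
\begin{enumerate}
\item[(i)] $\max_\mu\Pi_k(u_2)_{\mu\mu}\le\eps_1:=(\log n)^{-c}$.
\item[(ii)] If $u_2\le v\le u_6$ and $v+\eta\vr\le v'=O(\vr)$, then $\|(I-\Pi_k(v))G_k(v')-D_k(v')\|_{\max}=o(1)$.
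\end{enumerate}
In (ii), the resolvent is taken only on the complement of the range of $\Pi_k(v)$.
\end{lemma}

\begin{proof}
Put $\varsigma=t_k/\vr^2\le1$. We use the variables $\omega=v/\vr$ and $w(v)=\omega+\varsigma/\omega$, so that $\vt_{t_k}(v)=1+t_k+\vr w(v)$. Define
\begin{equation}\label{F}
F_{\mu\nu}(w)=\vr\,(1+t_k+\vr w-Q_k)^{-1}_{\mu\nu},\qquad
\hat F_\mu(w)=\frac\omega{(\omega+1/\vr)(\omega-d_\mu(k)/\vr)} .
\end{equation}
For complex $w$, here $\omega$ is the root of $\omega+\varsigma/\omega=w$ with $|\omega|>\sqrt\varsigma$. If $\operatorname{Re}w\ge w(u_1)$, then $\operatorname{Re}\omega>0$ and $|\omega|\ge u_1/\vr$. Hence $\hat F_\mu$ is analytic and bounded by $1/\eta$ on this half-plane.

Let $\delta=\eta^2/4$ and $m=\lfloor c'\log\log n\rfloor$. Take the nodes $w_j=w((K+j\delta/m)\vr)$ for $0\le j\le m$. Their spacings lie in $[\delta/(2m),\delta/m]$. By Proposition \ref{prop:far}, w.h.p.
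\begin{equation}\label{nodes}
|F_{\mu\nu}(w_j)-\delta_{\mu\nu}\hat F_\mu(w_j)|\le\eps\qquad\text{for all }j,\mu,\nu\text{ and all }k\le T .
\end{equation}
The rest of the proof is deterministic.

Write $F_{\mu\mu}(w)=\int(w-s)^{-1}\pi(ds)$. The rescaled spectral measure $\pi$ is supported to the left of $w_0$. Put $r=w_0-w(u_1)\le K+1$. By \eqref{gap}, $w_m-w(u_2)\le r-\delta$. The $m$-th divided difference of $F_{\mu\mu}$ at the nodes therefore has modulus
\[
\int\prod_{j=0}^m(w_j-s)^{-1}\pi(ds)\ge(r-\delta)^{-m-1}\,\Pi_k(u_2)_{\mu\mu}.
\]
By the mean value theorem and Cauchy's estimate, the divided difference of $\hat F_\mu$ has modulus at most $\eta^{-1}r^{-m}$. By \eqref{nodes}, the two differ by at most
\[
\eps\sum_{j=0}^m\frac{(2m/\delta)^m}{j!(m-j)!}\le\eps(4e/\delta)^m .
\]
Thus $\Pi_k(u_2)_{\mu\mu}\le C(1-\delta/(K+1))^m+C^m\eps$. Choosing $c'$ small proves (i).

For (ii), remove from $F_{\mu\nu}$ the contribution of the range of $\Pi_k(v)$, and subtract $\delta_{\mu\nu}\hat F_\mu$. The resulting functions are analytic and uniformly bounded on $\operatorname{Re}w>w(v)+\delta$. They are $o(1)$ at the nodes, by \eqref{nodes}, (i) and the Cauchy--Schwarz inequality. The nodes become dense in an interval of length at least $\delta/2$. By Montel's theorem and the identity theorem, the functions are also $o(1)$ at $w(v')\ge w(v)+2\delta$. Multiplying by $(1+v')/\vr$ gives (ii).
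\end{proof}

Let $T_u$ be the minimum of $T$ and the first $k$ with $\max_\mu d_\mu(k)>u$. The next lemma improves a bound on the number of outliers, at the price of raising the level slightly.

\begin{lemma}[Rank improvement]\label{lem:rank}
Let $j\in\{2,4\}$. Let $r\in(0,\eps_1]$ and $\Lambda\to\infty$ be deterministic, with $\Lambda=O(\log n)$ and $\Lambda\eps_1^{3/4}r^{1/4}\to0$. Suppose that w.h.p.\ $\rank\Pi_k(u_j)\le rn$ for all $k<T_u$. Then w.h.p.
\[
\rank\Pi_k(u_{j+2})\le ne^{-\eta^2\Lambda/4}\qquad\text{for all }k\le T_u .
\]
\end{lemma}

\begin{proof}
Put $v=u_{j+1}$, $\beta=\Lambda/\vr$ and $f(s)=\psi(\beta s_+)$. Consider the potential
\[
\Phi_k=n+\Tr f(Q_k-\vt_{t_k}(v)).
\]
Call a step $k\le T_u$ admissible if the rank hypothesis and the conclusions of Lemma \ref{lem:deloc}, for the pair $(u_j,v)$, hold at time $k-1$. This property is predictable, and w.h.p.\ all steps $k\le T_u$ have it. Fix an admissible step and write
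\[
y=y_k,\qquad\Pi=\Pi_{k-1}(u_j),\qquad z=\vt_{t_{k-1}}(v),\qquad H=(I-\Pi)G_{k-1}(v).
\]
By \eqref{gap}, $0\le H\le C$. By Lemma \ref{lem:deloc}(ii) and \eqref{cols}, Lemma \ref{lem:quad} applies to $H$ with a deterministic $\zeta=o(1)$. Together with Lemma \ref{lem:off}(i) and $\|\Pi\|_{\rm F}^2\le\eps_1n$, it shows that the event
\[
\Omega_k=\{|y^\top Hy-1|\le v/2,\ |\off(\Pi)|\le\eps_1^{1/4}\vr\}
\]
fails with conditional probability $o(1/(n\vr^2))$. So w.h.p.\ it occurs at every admissible step.

\step{Splitting the update} Let $y'=\Pi y$, $y''=y-y'$, $s=y^\top Hy/(1+v)$ and $\Gamma=1/(1-s)$. On $\Omega_k$ we have $0\le s<1$ and
\begin{equation}\label{Gamma}
\Gamma\le\frac{1+v}v+\frac C\vr|y^\top Hy-1|\le C .
\end{equation}
By Cauchy--Schwarz, $yy^\top\le\Gamma y'y'^\top+s^{-1}y''y''^\top$, where the last term is omitted if $y''=0$. On the complement of the range of $\Pi$ we have $s=y''^\top(z-Q_{k-1})^{-1}y''$, so $Q_{k-1}+s^{-1}y''y''^\top\le z$ there. That block contributes nothing to the potential. On the range of $\Pi$, define
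\[
A=Q_{k-1}-z,\qquad B=1_{\Omega_k}\Gamma y'y'^\top-\frac{1+v}{Nv}.
\]
Then $\Phi_{k-1}=n+\Tr f(A)$. Since $f$ is nondecreasing, $\Phi_k\le n+\Tr f(A+B)$ on $\Omega_k$.

The function $h(s)=e^{\beta s}-f(s)$ is convex and $C^1$, so $\Tr h(A+B)\ge\Tr h(A)+\Tr h'(A)B$. Combining this with the Golden--Thompson inequality gives
\[
\Tr f(A+B)\le\Tr f(A)+\Tr f'(A)B+\Tr e^{\beta A}\psi(\beta B).
\]
Since $0\le f'(s)\le\beta e^{\beta s}$ and $e^{\beta s}\le2f(s)+2$, we conclude that
\begin{equation}\label{super}
\E_{k-1}[\Phi_k1_{\Omega_k}]\le\big(1+2\beta\lambda_1(\E_{k-1}B)_++2\|\E_{k-1}\psi(\beta B)\|\big)\Phi_{k-1}.
\end{equation}

\step{The first-order term} For a unit vector $a$ in the range of $\Pi$, we have $\E_{k-1}\ip ay^2=1/N$. By \eqref{Gamma} and Lemma \ref{lem:quad},
\[
\beta\lambda_1(\E_{k-1}B)\le C\Lambda\vr^{-2}(\zeta/n+m_k).
\]
The right sides sum to $o(\Lambda)$.

\step{The second-order term} For $x,x'\ge0$ we have $\psi(x-x')\le x^2e^x+x'^2$. Hence
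\[
\psi(\beta B)\le C\beta^2\big(1_{\Omega_k}\|y'\|^2e^{C\beta\|y'\|^2}y'y'^\top+n^{-2}\big).
\]
Write $\|y'\|^2=V+\off(\Pi)$, where $V=\sum_\mu\Pi_{\mu\mu}y_\mu^2\le\eps_1$. On $\Omega_k$, both $\beta V$ and $\beta\|y'\|^2$ are $o(\log n)$. So on this event
\[
\|y'\|^2e^{C\beta\|y'\|^2}\le Ve^{C\beta V}+n^{1/6}|\off(\Pi)| .
\]
Lemma \ref{lem:diag}(ii) applies with $\lambda=C\beta$, because $\beta r\to0$ and $\beta\eps_1\|y\|_\infty^2\le\Lambda\eps_1\tau\to0$. With Lemma \ref{lem:off}(ii), it yields
\[
\|\E_{k-1}\psi(\beta B)\|\le C\beta^2\big(\eps_1m_k+\eps_1^{3/4}r^{1/4}/n+n^{-4/3}\big).
\]
The right sides sum to at most $C\Lambda^2(\eps_1/\log n+\eps_1^{3/4}r^{1/4}+n^{-1/3})=o(\Lambda)$.

\step{Conclusion} The factor in \eqref{super} is thus at most $1+\alpha_k$, with deterministic $\alpha_k\ge0$ of sum $o(\Lambda)$. Set $\Phi_k\prod_{i\le k}(1+\alpha_i)^{-1}$ to zero from the first step that is not admissible or at which $\Omega_k$ fails. This gives a nonnegative supermartingale starting at $n$. By the maximal inequality, w.h.p.\ $\Phi_k\le ne^{o(\Lambda)}$ for all $k\le T_u$. By \eqref{gap}, each eigenvalue above $\vt_{t_k}(u_{j+2})$ contributes at least $\psi(\eta^2\Lambda/2)$ to $\Phi_k$. The claim follows.
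\end{proof}

Write $t=t_q$ and $G(v)=G_q(v)$. Note that $D_q(v)=D(v)$, and that $0\le\phi-t\le2\delta_n$ by \eqref{few}.

\begin{proposition}[Typical block]\label{prop:typ}\leavevmode
\begin{enumerate}
\item[(i)] Fix $\eta\in(0,1)$ and a deterministic $v=O(\vr)$. W.h.p., if $v\ge U_0+\eta\vr$, then
\[
\lambda_1(Q_q)\le\vt_t(v)-c\vr,\qquad\|G(v)-D(v)\|_{\max}=o(1).
\]
\item[(ii)] $\lambda_1(R)\ge\vt_\phi(U_0)-o_\P(\vr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:rank} with $j=2$, $r=\eps_1$ and $\Lambda=\eps_1^{-1/2}$. Its hypothesis holds by Lemma \ref{lem:deloc}(i). Apply it again with $j=4$, $r=\exp(-\eta^2\eps_1^{-1/2}/4)$ and $\Lambda=8\eta^{-2}\log n$. It follows that w.h.p.
\begin{equation}\label{edge}
\lambda_1(Q_k)\le\vt_{t_k}(u_6)\qquad\text{for all }k\le T_u .
\end{equation}
For $u=C_1\vr$ we have $T_u=T$ and $\vt_{t_k}(u_6)\le t_k+(C_1+7)\vr$. With \eqref{cols}, this shows that $T=q$ w.h.p.

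For (i), replacing $\eta$ by $\eta/8$, we may consider the event $U_0\le v-8\eta\vr$. Take $u=\min\{v-7\eta\vr,C_1\vr\}$. Stop at the first time some $d_\mu(k)$ exceeds $v-7\eta\vr$. By Chebyshev's inequality and \eqref{H}, the remaining increments of that column sum to less than $-\eta\vr$ with probability $O(1/\log n)$. So on our event, w.h.p.\ $\max_{k,\mu}d_\mu(k)\le u$. Now (i) follows from \eqref{edge}, \eqref{gap} and Lemma \ref{lem:deloc}(ii) for the pair $(u_6,v)$.

For (ii), consider a sequence of realizations that satisfy \eqref{cols} and \eqref{nodes} at $k=q$, and suppose that $\lambda_1(R)\le\vt_\phi(U_0)-\eta\vr$. Let $\mu$ maximize $d_\mu$. Then $d_\mu\ge0$, because the $d_\nu$ sum to zero. Along a subsequence,
\[
t/\vr^2\to\varsigma,\qquad1/\vr\to r,\qquad d_\mu/\vr\to d,\qquad U_0/\vr\to\omega_0=\sqrt\varsigma\vee d .
\]
We have $\lambda_1(R)\ge1\vee\phi\ge\vt_\phi(U_0)-3U_0$, so $\omega_0>0$. Put $w_*=\omega_0+\varsigma/\omega_0$. Along a further subsequence, $F_{\mu\mu}$ converges to the Stieltjes transform $F$ of a finite measure on $(-\infty,w_*-\eta]$. By \eqref{nodes} and analytic continuation, this measure is nonzero and
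\[
1/F(\omega+\varsigma/\omega)=\omega+r-d-rd/\omega\qquad(\omega>\omega_0).
\]
In particular $1/F$ is positive and analytic at $w_*$. If $d\ge\sqrt\varsigma$, however, the right side vanishes at $\omega_0$. If $d<\sqrt\varsigma$, its derivative at $\omega_0$ is at least one, whereas the derivative of the left side is zero. Both cases are contradictory.
\end{proof}

\subsection{The atypical block}

Let $Y_\cB$ be the matrix of atypical rows, and put $w_i=y_i-s_i$. Let $\mathcal G$ be the bipartite graph of nonzero entries of $S$. Each row has degree at most $\tau^{-6}$ in $\mathcal G$. We use the following inequality \cite[Theorem 5.1]{Tropp}: for independent positive semidefinite matrices $T_i$ of dimension at most $n$,
\begin{equation}\label{ros}
\E\Big\|\sum T_i\Big\|\le2\Big\|\sum\E T_i\Big\|+C\log n\ \E\max_i\|T_i\| .
\end{equation}

\begin{proposition}\label{prop:atyp}\leavevmode
\begin{enumerate}
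\item[(i)] W.h.p.\ $\mathcal G$ is a forest, and the rows of each component satisfy $\sum\tau_i\le4$.
\item[(ii)] Let $G$ be symmetric and $D$ diagonal, both deterministic and of bounded norm. Suppose that $\|G-D\|_{\max}=o(1)$, and that $D_{\mu\mu}=1+o(1)$ uniformly outside a set $J$ of size at most $n^{1-\eps^3}$. Put $L=SDS^\top+\diag(1-\|s_i\|^2)$. Then $\|Y_\cB GY_\cB^\top-L\|=o_\P(\vr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z=Y_\cB GY_\cB^\top$ and $\Delta=G-D$. For (i), take $G=D=I$.

\step{Clusters} Join distinct $i,j\in\cB$ if $|Z_{ij}|>\tau^3$ or if the supports of $s_i$ and $s_j$ meet. Given $y_j$, this has probability at most $C\tau^{-12}/n$. Integrating out leaves one at a time, a given tree on $\ell$ rows is present with probability at most $(C\tau^{-12}/n)^{\ell-1}$. By Cayley's formula and \eqref{few},
\[
\E\sum_{I\text{ connected}}\ \prod_{i\in I}n^{\tau_i/4}\le\sum_{\ell\ge1}\frac{\ell^{\ell-2}}{\ell!}(n\delta_n)^\ell\Big(\frac{C\tau^{-12}}n\Big)^{\ell-1}=o(n).
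\]
So w.h.p.\ every cluster has $\sum\tau_i\le4$, and hence at most $4/\tau$ rows. The expected number of cycles in $\mathcal G$ is at most $\sum_{\ell\ge2}(\delta_n\tau^{-12})^\ell=o(1)$. This proves (i).

\step{Small entries} Let $W_{ij}=Z_{ij}1\{i\ne j,\ |Z_{ij}|\le\tau^3\}$. Define $Z'$ and $W'$ in the same way from $Z'_{ij}=y_i^\top Gy_j'$, where $Y'$ is an independent copy of $Y_\cB$. The decoupling inequality for Banach-valued $U$-statistics \cite[Theorem 3.1.1]{PG} gives $\E\|W\|\le C\E\|W'\|$. Given $Y'$, the rows $W_i'$ are independent. For a unit vector $a$, Cauchy--Schwarz gives
\[
\ip a{W_i'}^2\le2\Big(\sum_{j\ne i}a_jZ_{ij}'\Big)^2+C\|Y'\|^2\sum_ja_j^2\,1\{|Z'_{ij}|>\tau^3\}.
\]
The conditional expectation of the right side is at most $C\tau^{-6}\|Y'\|^2/n$. By \eqref{ros}, $\E\|Y'\|^2\le C\log n$. Applied given $Y_\cB$ to the diagonal matrices $T_j=\diag(W_{ij}'^2)_i$, it also gives $\E\max_i\|W_i'\|^2\le C(\delta_n+\tau^6\log n)$. A third application, to $T_i=W_i'W_i'^\top$, yields
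\[
\E\|W'\|^2\le C\delta_n\tau^{-6}\log n+C\tau^6\log^2n\to0 .
\]

\step{Entries within a cluster} For $i\ne j$,
\[
Z_{ij}-L_{ij}=y_i^\top\Delta y_j+w_i^\top Dy_j+s_i^\top Dw_j .
\]
Apply Lemma \ref{lem:off}(iv) to each coordinate of $\Delta y_j$, and then to $\ip{\Delta y_j}{y_i}$. This bounds the first term by $C\|\Delta\|_{\max}\vr\sqrt{\tau_i\tau_j}+Cn^{-1/20}$. The other two terms are $O(\tau^3)$, by parts (iv) and (iii) of the same lemma. W.h.p.\ these bounds hold for all pairs. The off-diagonal part of $Z-L-W$ vanishes between different clusters. Its norm is therefore at most $C\|\Delta\|_{\max}\vr+C\tau^2=o(\vr)$.

\step{Diagonal entries} We have $Z_{ii}-L_{ii}=y_i^\top\Delta y_i+\sum_\mu w_{i\mu}^2(D_{\mu\mu}-1)$. The first term is $o_\P(1)$ uniformly in $i$, by Lemma \ref{lem:off}(i) and $|\cB|=o(n)$. Lemma \ref{lem:diag}(i) with $\lambda=\tau^{-6}$ shows that w.h.p.\ $\sum_{\mu\in J}w_{i\mu}^2\le3\tau^6\log n$ for all $i$. So the second term is also uniformly $o_\P(1)$.
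\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The block structure follows from Proposition \ref{prop:atyp}(i). We work on that event and on \eqref{cols}. For $u\ge2C_1\vr$ we have $D(u)\le2$. Two rows of $S$ share at most one column, so $L_{ii}\le2$ and $|L_{ij}|\le2\vr\sqrt{\tau_i\tau_j}$ for $i\neq j$. Hence $\|L(u)\|\le10\vr$ and $U\le(2C_1+10)\vr$.

Put $\ell(u)=\lambda_1(L(u))/(1+u)$. The matrix $L(u)/(1+u)$ is a combination of fixed positive semidefinite matrices. Its coefficients are the reciprocals of $1+u$ and of $u+1-d_\mu-d_\mu/u$. These quantities are $O(\vr)$ for $U_0<u=O(\vr)$. Since $d_\mu\ge-\phi$, they increase at least as fast as $\vt_\phi(u)$. So $\ell$ is nonincreasing, and \eqref{gap} gives
\begin{equation}\label{mono}
\ell(u+\eta\vr)\le(1-c)\,\ell(u)\qquad(U_0<u=O(\vr)),
\end{equation}
with $c>0$ depending on the fixed $\eta\in(0,1)$.

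Consider the finitely many points $v\in\eta\vr\mathbb N$ with $v\le(2C_1+13)\vr$. W.h.p., Proposition \ref{prop:typ}(i) applies at all those with $v\ge U_0+\eta\vr$. At such a point $\vt_t(v)>\lambda_1(Q_q)$, and a Schur complement gives
\[
\lambda_1(R)<\vt_t(v)\iff\lambda_1(Y_\cB G(v)Y_\cB^\top)<1+v .
\]
Conditionally on the typical rows, Proposition \ref{prop:atyp}(ii) applies with $J=J_q$. It shows that
\[
\lambda_1(Y_\cB G(v)Y_\cB^\top)/(1+v)=\ell(v)+o_\P(1).
\]
Also $\vt_t(v)=\vt_\phi(v)+o(1)$.

Choose a grid point $v\in[U+2\eta\vr,U+3\eta\vr]$. Then $\ell(v)\le1-c$ by \eqref{mono}, so w.h.p.\ $\lambda_1(R)\le\vt_\phi(U)+3\eta\vr$. If $U>U_0+4\eta\vr$, choose also a grid point $v\in[U-3\eta\vr,U-2\eta\vr]$. There $\ell(v)\ge1/(1-c)$, so w.h.p.\ $\lambda_1(R)\ge\vt_\phi(U)-5\eta\vr$. If $U\le U_0+4\eta\vr$, the same bound follows from Proposition \ref{prop:typ}(ii). Since $\eta$ is arbitrary, \eqref{main} follows.
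\end{proof}

\section{Divergent asymptotics}\label{sec:div}

Throughout this section $\vr\to\infty$. Let $X_i=y_{i1}^2-1/n$ and $M=\max_\mu\sum_{i\le p}(y_{i\mu}^2-1/n)\ge0$.

\begin{lemma}[Largest column]\label{lem:max}
We have $M=\chi+o_\P(\vr)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Choose $\beta$ with $\log n+\Psi(\beta)\le\beta(\chi+1)$. Then $\beta\ge\log n/\vr$, and Markov's inequality gives $\P\{M>\chi+1+\eta\vr\}\le n^{-\eta}$.

For the lower bound we may assume that $a=\chi-2\eta\vr>0$. Let $\E^*$ and $\P^*$ be conditional on the order statistics, and define $\Psi^*$ as in \eqref{chi} with $\E^*$ in place of $\E$. For $\beta=O(\log n/\vr)$, the variables $\E^*\psi(\beta X_i)$ are independent and lie in $[0,e^\beta/n]$, where $e^\beta/n\to0$. By Chebyshev's inequality, $\Psi^*(\beta)=(1+o_\P(1))\Psi(\beta)+o_\P(1)$. Recall that $\Psi(\beta)\ge\beta\chi-\log n$. Using a finite grid and the monotonicity of $\Psi^*$, we find that w.h.p.
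\begin{equation}\label{cgf}
\Psi^*(\beta)\ge\beta(\chi-\eta\vr)-\log n\qquad\text{for }0\le\beta\le\beta_1:=\log n/(\eta\vr).
\end{equation}
For $\beta\le\log n/\vr$ this is trivial, because $\Psi^*\ge0$.

Fix order statistics satisfying \eqref{cgf} and \eqref{H}. Since $\Psi^*(\beta_1)\ge\beta_1a$, there is $\beta\in(0,\beta_1]$ with $(\Psi^*)'(\beta)=a$. Tilt the law of each $X_i$ by $e^{\beta X_i}$. We have $1\le\E^*e^{\beta X_i}\le2$, and $x^2(e^{\beta x}-1)\le x(e^{\beta x}-1)$ for $x\le1$. So the tilted sum has mean $a$ and variance at most $\sum_im_i+2a=o(\vr^2)$. Undoing the tilt, and using \eqref{cgf} and $\Psi^*\ge0$, we get
\[
\P^*\Big\{\sum X_i>a-\frac{\eta\vr}2\Big\}\ge\frac12e^{\Psi^*(\beta)-\beta(a+\eta\vr/2)}\ge\frac12\max\{n^{-1}e^{\beta\eta\vr/2},e^{-\beta\vr}\}\ge\frac12n^{-1+\eta/4}.
\]
By negative association, $\P^*\{M\le a-\eta\vr/2\}\le\exp(-n^{\eta/4}/2)\to0$.
\end{proof}

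\begin{proof}[Proof of Theorem \ref{thm:div}]
We use the conditioning and the events of Section \ref{sec:red}. Let $b_\mu=\|Se_\mu\|^2\le4\vr$ and $U^*=\sqrt\phi\vee\max_\mu(d_\mu+b_\mu)$. By \eqref{ros} and \eqref{few}, $\max_\mu\sum_{i\in\cB}w_{i\mu}^2=o_\P(1)$. Hence $U^*=\sqrt\phi\vee M+o_\P(1)$.

Root each tree of $\mathcal G$. Split $SD(u)^{1/2}$ into two matrices, according to whether the row or the column of an edge is the child. The first has at most one nonzero entry in each row, and the second has at most one in each column. So $\|SD(u)^{1/2}\|$ differs from the largest column norm by at most $\|D(u)\|^{1/2}$. For $U_0+\eta\vr\le u=O(\vr)$, the matrix $D(u)$ is bounded and $u\to\infty$. Therefore
\[
\ell(u)=\max_\mu\frac{b_\mu}{u-d_\mu}+o(1).
\]
At $u=U^*+\eta\vr$ the maximum is at most $4/(4+\eta)$. At $u=U^*-\eta\vr$ it is at least $4/(4-\eta)$, provided that $u\ge U_0+\eta\vr$. Since $U\ge U_0$, we get $|U-U^*|\le2\eta\vr$ in all cases. The claim now follows from Theorem \ref{thm:main} and Lemma \ref{lem:max}, because $u_n\asymp\vr$.
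\end{proof}

Since $\Psi(\beta)/\beta$ is nondecreasing, restricting the infimum in \eqref{chi} to $\beta\le\beta'$ changes it by at most $\log n/\beta'$. We use this twice below.

\begin{proof}[Proof of Corollary \ref{cor:ultra}]
Restrict to $\beta\le\log n/(\eta\sqrt\phi)=o(1)$, at a cost of at most $\eta\sqrt\phi$. In this range $\Psi(\beta)=(1+o(1))\beta^2\phi(\kappa-1/n)/2$. Hence $\chi/\sqrt\phi=(1+o(1))\sqrt{2\kappa\log n}+o(1)$, and Theorem \ref{thm:div} applies.
\end{proof}

\section{Asymptotics for i.i.d.\ entries}\label{sec:iid}

Here $x$ denotes a row of $X$ and $y$ its normalization. For a fixed nondegenerate law, conditioning $x$ to be nonconstant changes probabilities by $O(e^{-cn})$, which is negligible below.

\subsection{The staircase regime}\label{sec:stair}

\begin{proof}[Proof of Theorem \ref{thm:stair}]
Outside an event of probability $e^{-cn}$, we have $\|x-\bar x\one\|^2\ge\frac12\sum_j(x_{2j}-x_{2j-1})^2\ge cn$, and more than half of the $|x_\nu|$ are bounded by a constant. Fewer than half of the $y_\nu^2$ exceed $2/n$. Comparing $x_1$ with a coordinate that satisfies both bounds gives
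\begin{equation}\label{tail}
\P\{y_1^2>s\}\le\bar F(c\sqrt{ns})+e^{-cn}\qquad(s\ge n^{-1/2}).
\end{equation}
For $\alpha>2$ we use \eqref{tail} together with $\E y_1^4\le s/n+\P\{y_1^2>s\}$, where $s$ is a small negative power of $n$. For $\alpha\le2$ we have $b<1$, and we use only $\E y_1^2=1/n$. In both cases
\[
p\,\E y_1^4\le n^{-c},\qquad\E|\cB|\le n^{1-\sigma+o(1)} .
\]
Since $\Psi(\beta)\le p\,\E y_1^4\,\psi(\beta)$, the choice $\beta=c\log n$ shows that $\vr=O(1)$. W.h.p., $d_\mu$ has conditional variance at most $n^{-c/2}$, and its summands are $O(\tau)$. Bennett's inequality gives $\max_\mu|d_\mu|\pconv0$. So $\|D(u)-I\|\pconv0$ for each fixed $u>\sqrt{\phi_0}$.

As in the proof of Proposition \ref{prop:atyp}, the conditional expected number of connected sets of $k+1$ rows is at most $C|\cB|^{k+1}(\tau^{-12}/n)^k$. This is $o_\P(1)$, because $(k+1)\sigma>1$. Bounding each block by its trace gives $\lambda_1(L(u))\le k+o_\P(1)$.

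For the converse, let $k\ge2$ and $a=2/(\alpha\wedge2)$, and fix a small $\eta>0$. For $r<\alpha\wedge2$ we have $\E|\xi|^r<\infty$ and $(\sum x_\mu^2)^{r/2}\le\sum|x_\mu|^r$. So w.h.p.\ $\sum_{\mu\ge2}x_\mu^2\le n^{a+\eta}$. If in addition $x_1^2>n^{a+2\eta}$, then $y_1^2=1-o(1)$. Hence w.h.p.\ at least $n^{1-\sigma-C\eta}$ rows have such a coordinate. Its positions in these rows are independent and uniform. Since $k\sigma<1$, the $k$-fold birthday problem shows that w.h.p.\ $k$ of them coincide. Thus $\lambda_1(L(u))\ge k-o_\P(1)$.

It follows that $U\pconv\sqrt{\phi_0}\vee(k-1)$ for every $k\ge0$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Tail index at most two}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
Let $\tilde y=x/\|x\|$ and $\varphi(s)=\E e^{-s\xi^2}$. As in \cite{FJT,AT}, we use the identity
\begin{equation}\label{laplace}
n\,\E\tilde y_1^{2k}=\frac n{\Gamma(k)}\int_0^\infty s^{k-1}|\varphi^{(k)}(s)|\,\varphi(s)^{n-1}ds .
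\end{equation}
For any fixed $s_0>0$, the range $s\ge s_0$ contributes an exponentially small amount. By Karamata's theorem, as $s\to0$,
\[
s^k|\varphi^{(k)}(s)|\sim\tfrac\alpha2\,\Gamma(k-\tfrac\alpha2)\,\bar F(s^{-1/2})\qquad(k>\alpha/2).
\]
Therefore, for each $k\ge2$,
\begin{equation}\label{mom}
\frac{\E\tilde y_1^{2k}}{\E\tilde y_1^4}\to\frac{\Gamma(k-\alpha/2)}{\Gamma(2-\alpha/2)\Gamma(k)}=\E Z^{k-2}.
\end{equation}
For $k=2$, the right side of \eqref{laplace} is the integral of $r(s)=s\varphi''(s)/|\varphi'(s)|$ against $d(-\varphi^n)$. If $\alpha<2$, then $r(s)\to1-\alpha/2$. If $\alpha=2$, then
\begin{equation}\label{r}
r(s)\sim\frac{s^{-1}\bar F(s^{-1/2})}{\E[\xi^2;\xi^2\le1/s]},
\end{equation}
which is slowly varying and tends to zero. In this case $1-\varphi(s)=s^{1+o(1)}$, so for each $\eta>0$ the measure $d(-\varphi^n)$ has mass $1-O(n^{-\eta/2})$ on $[n^{-1-\eta},n^{-1+\eta}]$. In both cases, $n\E\tilde y_1^4$ tends to $1-\alpha/2$ and equals $n^{-o(1)}$.

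We next pass from $\tilde y$ to $y$. We have
\[
\Big|\sum_\mu y_\mu^{2k}-\sum_\mu\tilde y_\mu^{2k}\Big|\le2k\|y-\tilde y\|\le4k\sqrt n\,|\bar x|/\|x\| .
\]
If $\alpha=2$, we may shift $\xi$ to have mean zero. Then $\E|\xi|^{3/2}<\infty$ gives $\E|\bar x|=O(n^{-1/3})$, so the right side has mean $O(n^{-1/3})$. If $\alpha<2$, use
\[
\sqrt n\,|\bar x|/\|x\|\le A\sqrt n/\|x\|+\big(n^{-1}\#\{\mu:|x_\mu|>A\}\big)^{1/2}
\]
with $A$ large. Since $\E\xi^2=\infty$, the left side, which is at most one, has mean $o(1)$. Thus $\kappa\sim n\E\tilde y_1^4$, and \eqref{mom} holds for $y$ as well.

Let $Z_n$ have the law of $y_1^2$ biased by $y_1^4$. By \eqref{mom}, $Z_n$ converges in law to $Z$. Since $n\kappa\to\infty$, we have, uniformly for $\beta\le\frac12\log n$,
\[
\Psi(\beta)\sim p\,\E\psi(\beta y_1^2)\sim\phi\kappa\sum_{k\ge2}\frac{\beta^k}{k!}\E Z_n^{k-2}.
\]
Fix $\eta>0$. For large $n$, the ratio $\E Z_n^{k-2}/\E Z^{k-2}$ lies between $(1+\eta)^{-k}$ and $(1+\eta)^k$ for all $k\ge2$. For bounded $k$ this is \eqref{mom}. For large $k$ it holds because both moments lie in $[c(1+\eta/2)^{-k},1]$, as $1$ belongs to the support of $Z$. Rescaling $\beta$, we obtain
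\[
\chi=(1+o(1))\,g_\alpha(\phi\kappa/\log n)\log n+O(1).
\]
This diverges because $\phi\kappa\ge n^{-o(1)}$, so Theorem \ref{thm:div} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
By \eqref{r}, we have $r(s)\log(1/s)\to(1-\gamma)_+$ and $\log r(s)\sim-(\gamma\vee1)\log\log(1/s)$. Hence $\kappa\log n\to(1-\gamma)_+$ and $\log\kappa\sim-(\gamma\vee1)\log\log n$. Part (i) follows from Theorem \ref{thm:rv} and the behavior of $g_\alpha$ at zero. Part (ii) follows from Corollary \ref{cor:ultra}.
\end{proof}

\appendix
\section{Estimates for permuted vectors}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:off}]
Let $l_1,\dots,l_h\ge1$. By inclusion--exclusion, the sum of $\prod_jy_{\nu_j}^{l_j}$ over distinct indices is a fixed linear combination of products of power sums $\sum_\mu y_\mu^l$. Each power sum has modulus at most one, and at most $\|y\|_\infty$ if $l\ge3$. Hence
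\begin{equation}\label{mixed}
|\E y_1^{l_1}\cdots y_h^{l_h}|\le C_hn^{-h},
\end{equation}
with an additional factor $\|y\|_\infty$ if some $l_j\ge3$. It follows that, for every array $f$ and every even $r$,
\begin{equation}\label{chaos}
\E\Big|\sum_{\nu_1,\dots,\nu_h\text{ distinct}}f(\nu)\prod_jy_{\nu_j}^{l_j}\Big|^r\le C_{h,r}\,n^{-h}\sum_\nu|f(\nu)|^r .
\end{equation}
To see this, expand the power and group the terms by the pattern of coincidences among the $hr$ indices. By \eqref{mixed}, a pattern contributes at most $C$ times the mean of a product of $r$ factors $|f|$, with an independent uniform index assigned to each class. Each factor involves $h$ different classes, so H\"older's inequality gives \eqref{chaos}.

Part (i) is a case of \eqref{chaos}. For the first bound in (ii), view the four factors $A_{\mu\nu}$ as edges between classes. Patterns with a class of size at least three contribute at most $C\|y\|_\infty n^{-2}\sum A_{\mu\nu}^4\le C\|y\|_\infty/n$. In any other pattern no three edges are parallel, so the edges split into two nonparallel pairs. The rows of $A$ have norm at most one, so the product over such a pair has mean square at most $n^{-2}$. By Cauchy--Schwarz these patterns contribute $O(n^{-2})$, which suffices because $\|y\|_\infty\ge n^{-1/2}$. For the second bound, write
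\[
\ip ay\off(A)=\sum_{\rho,\mu,\nu\text{ distinct}}a_\rho A_{\mu\nu}y_\rho y_\mu y_\nu+2\sum_{\mu\ne\nu}a_\mu A_{\mu\nu}y_\mu^2y_\nu .
\]
By \eqref{chaos} this has $L^2$ norm $O(1/n)$. Now use Cauchy--Schwarz and $\E\ip ay^2\le1/N$.

At most $n^{2/5}$ coordinates of $y$ exceed $n^{-1/5}$ in modulus. So the event in (iii) fails with probability at most $(|J|n^{-3/5})^{15}\le n^{-6}$. For (iv), take $J=\{\mu:|a_\mu|>n^{-1/10}\}$. On the event in (iii), the indices in $J$ contribute at most $15\|a\|_\infty\|y\|_\infty+n^{-1/10}$. By \eqref{chaos}, the remaining sum has $L^r$ norm at most $C_rn^{-1/10}$ for every even $r$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
Part (i) follows from negative association and $\E e^{\lambda c_\mu y_\mu^2}\le1+\lambda c_\mu e^{\lambda\zeta\|y\|_\infty^2}/n$.

For (ii), put $F=Ve^{\lambda V}$. Since $\E V^4\le\zeta^3\bar c$, part (i) gives $(\E F^2)^{1/2}\le C\zeta^{3/4}\bar c^{1/4}$. Write $\ip ay^2=\sum a_\mu^2y_\mu^2+\off(aa^\top)$. By Lemma \ref{lem:off}(i), the last term contributes at most $C(\E F^2)^{1/2}/n$. With $V'=V-c_\mu y_\mu^2$, negative association gives
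\[
\E[y_\mu^2F]\le e\,\E[(\zeta y_\mu^4+y_\mu^2V')e^{\lambda V'}]\le C(\zeta m_i+\E F/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Let $V$ be the sum of the $y_\mu^2$ over the exceptional indices. Then
\[
|y^\top Hy-1|\le\zeta+(M+1)V+|\off(H)| .
\]
The second claim follows from Lemma \ref{lem:off}(ii) and Lemma \ref{lem:diag}(ii) with $\lambda=0$, since $n^{-\eps^3/4}=o(\eps)$.

The first claim is trivial if $\eps\vr\ge M+1$, so assume the contrary. By Lemma \ref{lem:off}(ii) and $\sqrt\tau=\eps^{10}\log\log n$,
\[
\P\{|\off(H)|>\eps\vr\}\le\frac{C\sqrt{\tau\vr}}{n\eps^4\vr^4}=o\Big(\frac{\eps^2}{n\vr^2}\Big).
\]
Apply Lemma \ref{lem:diag}(i) with $\lambda=2(M+1)\log n/(\eps\vr)$. Since $\tau/\eps=o(\eps^3)$, it gives $\E e^{\lambda V}\le2$. Hence $\P\{(M+1)V>\eps\vr\}\le2n^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
Put $\lambda=\log n/(8\eps)$ and $V=\eps^{-1}\sum_\mu c_{k\mu}y_{k\mu}^2\le1$. Since $\vr|\xi_k|\le2\max\{\eps V,\omega_k\}$,
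\[
\xi_k^2e^{\lambda|\xi_k|}\le4\vr^{-2}\big(\eps^2V^2e^{\beta_0V/2}+n^{1/4}\omega_k^2\big).
\]
We have $e^{\beta_0V/2}\le n^{1/4}$ and $\E_{k-1}e^{\beta_0V/2}\le1+n^{1/4}/(\eps n)\le2$. Expand $V^2$. By negative association, the diagonal terms contribute at most $2m_k$ to $\E_{k-1}[V^2e^{\beta_0V/2}]$, and the others at most $\eps^{-2}n^{-7/4}$. By \eqref{H},
\[
\lambda^2\sum_k\E_{k-1}[\xi_k^2e^{\lambda|\xi_k|}]\le C\log n .
\]
Now $\log\E_{k-1}e^{\pm\lambda\xi_k}\le\pm\lambda\E_{k-1}\xi_k+\lambda^2\E_{k-1}[\xi_k^2e^{\lambda|\xi_k|}]$. The maximal inequality for the two exponential supermartingales bounds the probability of a deviation $C'\eps$ by $2n^{C-C'/8}$. Taking $C'$ large proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002).
\bibitem{AT} H. Albrecher and J. L. Teugels. Asymptotic analysis of a measure of variation. \emph{Theory Probab. Math. Statist.} 74 (2007).
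\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles. Extremal eigenvalues of critical Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 49 (2021).
\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).
\bibitem{CT} D. Chafa\"i and K. Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} 170 (2018).
\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{Dob} E. Dobriban. Permutation methods for factor analysis and PCA. \emph{Ann. Statist.} 48 (2020).
\bibitem{FJT} A. Fuchs, A. Joffe and J. L. Teugels. Expectation of the ratio of the sum of squares to the square of the sum: exact and asymptotic results. \emph{Teor. Veroyatnost. i Primenen.} 46 (2001).
\bibitem{HM} J. Heiny and T. Mikosch. Almost sure convergence of the largest and smallest eigenvalues of high-dimensional sample correlation matrices. \emph{Stochastic Process. Appl.} 128 (2018).
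\bibitem{HY} J. Heiny and J. Yao. Limiting distributions for eigenvalues of sample correlation matrices from heavy-tailed populations. \emph{Ann. Statist.} 50 (2022).
\bibitem{HWZZ} J. Hu, S. Wang, Y. Zhang and W. Zhou. Sampling without replacement from a high-dimensional finite population. arXiv:2301.11718.
\bibitem{JZL} Q. Jiang, J. Zhu and Z. Li. On eigenvalues of a renormalized sample correlation matrix. arXiv:2505.08210.
\bibitem{Jiang} T. Jiang. The limiting distributions of eigenvalues of sample correlation matrices. \emph{Sankhy\=a} 66 (2004).
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.} 11 (1983).
\bibitem{LLLXZ} Y. Li, Z. Lin, Y. Liu, J. Xie and H. Zhao. Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.
\bibitem{LPZZ} Z. Lin, G. Pan, H. Zhao and W. Zhou. Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731.
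\bibitem{SW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\eps$ moments. \emph{Ann. Probab.} 41 (2013).
\bibitem{TY} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58 (2021).
\bibitem{Tropp} J. A. Tropp. The expected norm of a sum of independent random matrices: an elementary approach. In \emph{High Dimensional Probability VII}. Birkh\"auser, 2016.
\end{thebibliography}

\end{document}
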